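\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Dir}{\mathcal E}
\newcommand{\Nor}{\mathrm N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Cost}{Cost}

\begin{document}

\title{\bf Exchange Hamiltonian Monte Carlo: Exact Doubly-Intractable Bayesian Inference at Cube-Root Cost in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
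\maketitle

\begin{abstract}
In this paper, a Hamiltonian Monte Carlo algorithm is constructed for posteriors whose likelihood contains an intractable normalising constant. Like the exchange algorithm, it needs only the unnormalised likelihood and exact draws from the model. Each gradient is estimated from one data set simulated half a step ahead of the trajectory, and a second round of simulations cancels every normalising constant. Three results are proved. (i) The chain is exactly reversible with respect to the posterior, for any model, step size and trajectory length. (ii) For a $d$-parameter exponential family with a flat or Gaussian prior and a posterior of condition number $\kappa$, a version of the chain uses $O(\kappa d^{1/3}\log^5(ed))$ simulated data sets per relaxation time. (iii) Every exact algorithm that chooses its proposal before simulating, whatever the proposal and the acceptance rule, needs at least $d/2$ data sets per relaxation time on a Gaussian model. The exchange algorithm therefore has the best dimension dependence within its class, and the new sampler improves on the whole class by a factor $d^{2/3}$, up to logarithms.
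\end{abstract}

\section{Introduction}

Let data $x$ be modelled by a family
\begin{equation}\label{model}
p_\theta(dy)=\frac{q_\theta(y)}{Z(\theta)}\,\mu(dy),\qquad \theta\in\Theta\subset\R^d,
\end{equation}
where $\mu$ is $\sigma$-finite, $q_\theta>0$ can be evaluated and $Z(\theta)$ cannot. Given a prior density $p_0$, the posterior $\pi(\theta)\propto p_0(\theta)q_\theta(x)/Z(\theta)$ is called doubly-intractable. Examples include Markov random fields, exponential random graphs and Conway-Maxwell (COM)-Poisson models; see Haran et al.\ (2026) for a review. The dominant expense is usually a \emph{simulation}, by which we mean one exact draw of a data set from some $p_\theta$.

Following M{\o}ller et al.\ (2006), Murray et al.\ (2006) introduced the exchange algorithm. It proposes $\theta'$, simulates at $\theta'$, and uses the draw to cancel $Z(\theta)/Z(\theta')$. Andrieu et al.\ (2018) showed how to average several draws without losing exactness, and Wang (2022) compared the exchange chain with the ideal Metropolis-Hastings chain. For their multivariate COM-Poisson model, Piancastelli et al.\ (2021) used a pseudo-marginal sampler and a noisy exchange sampler. Both move by random-walk updates, and the number of parameters grows quadratically with the number of counts.

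For tractable posteriors, the usual remedy for random-walk behaviour is Hamiltonian Monte Carlo (HMC; Duane et al., 1987). A simulation gives an unbiased estimate of $\nabla\log Z$. Alquier et al.\ (2016) built Langevin algorithms on this estimate, and Stoehr et al.\ (2019), the closest work to ours, built a noisy HMC algorithm on it. Those chains do not leave $\pi$ invariant. Yuan and Wang (2024) point to the difficulty of using gradients in this setting and give a framework for exact moves with estimated gradients, but the algorithms they derive concern tall data sets. Exact gradient moves are thus a natural goal, and it is not evident that they would help: estimating $Z(\theta)/Z(\theta')$ between two typical posterior points already takes of order $d$ simulations.

Here we give an exact HMC algorithm and prove that it does help. Its features are that (i) it is reversible for every model (\ref{model}) and uses $2L+1$ simulations for $L$ leapfrog steps (Theorem \ref{exact}); (ii) for exponential families, it yields a chain that costs $\kappa d^{1/3}$ simulations per relaxation time, up to logarithms (Theorem \ref{main}); (iii) no exact method that proposes first and simulates afterwards can cost less than order $d$ (Theorem \ref{lower}). For comparison, the high-accuracy stochastic-gradient sampler of Chen et al.\ (2026) uses $\widetilde O(\kappa d)$ queries at the noise level of a simulation. The Metropolis-adjusted Langevin algorithm with \emph{exact} gradients and a randomised step has relaxation time $\widetilde O(\sqrt d)$ at fixed $\kappa$ (Qin, 2026). With exact gradients and a fixed error allowed, subpolynomially many queries suffice (OpenAI, 2026), but here we have neither.

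The paper is laid out as follows. Section \ref{construction} gives the algorithm and proves its exactness. Section \ref{sampler} states the complexity theorem. A single trajectory is studied in Section \ref{trajectory}, and the theorem is proved in Section \ref{gap}. Section \ref{limits} contains the lower bounds, and Section \ref{conclusions} discusses the scope of the results. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

\section{Exchange Hamiltonian Monte Carlo}\label{construction}

\subsection{The algorithm}

Let $G(\theta,y)\in\R^d$ be any measurable function. The natural choice is
\[
G(\theta,y)=\nabla_\theta\log q_\theta(y)-\nabla_\theta\log q_\theta(x)-\nabla\log p_0(\theta),
\]
whose mean under $p_\theta$ is $-\nabla\log\pi(\theta)$ in regular models.

\begin{algorithm}[Exchange HMC]\label{ehmc}
Input: the current state $\theta_0$, a step size $\eps>0$ and a number of steps $L$.
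\begin{enumerate}
\item Draw $v_0\sim\Nor(0,I)$ and set $c_0=\theta_0$.
\item For $k=1,\ldots,L$, set $c_k=\theta_{k-1}+\eps v_{k-1}$, simulate $y_k\sim p_{c_k}$, and set
\[
m_k=\theta_{k-1}+\tfrac\eps2v_{k-1},\quad v_k=v_{k-1}-\eps G(m_k,y_k),\quad \theta_k=m_k+\tfrac\eps2v_k,\quad b_k=\theta_k-\eps v_k.
\]
\item Set $b_{L+1}=\theta_L$. Simulate $y'_k\sim p_{b_{k+1}}$ independently for $k=0,\ldots,L$.
\item Move to $\theta_L$ with probability $\min\{1,e^W\}$, and otherwise stay at $\theta_0$, where
\begin{equation}\label{ratio}
e^W=\frac{p_0(\theta_L)\,q_{\theta_L}(x)\,e^{-|v_L|^2/2}}{p_0(\theta_0)\,q_{\theta_0}(x)\,e^{-|v_0|^2/2}}\ \prod_{k=1}^L\frac{q_{b_k}(y_k)}{q_{c_k}(y_k)}\ \prod_{k=0}^L\frac{q_{c_k}(y'_k)}{q_{b_{k+1}}(y'_k)}.
\end{equation}
\end{enumerate}
If any $b_k$ or $c_k$ falls outside $\Theta$, stop, put $W=-\infty$ and stay at $\theta_0$.
\end{algorithm}

Step 2 is the leapfrog scheme, except that $y_k$ is simulated at $c_k$, half a step ahead of $m_k$. The reversed trajectory would simulate it at $b_k$. Step 3 makes up the difference between the two lists of points.

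\begin{theorem}\label{exact}
Algorithm \ref{ehmc} is reversible with respect to $\pi$. Moreover, if $\theta_0\sim\pi$, then
\begin{equation}\label{change}
\E\{e^W\phi(\theta_L)\}\le\pi(\phi)\qquad\text{for all measurable }\phi\ge0.
\end{equation}
\end{theorem}

\begin{proof}
We use the involution argument of Tierney (1998). Put $\omega=(\theta_0,v_0,y_1,\ldots,y_L,y'_0,\ldots,y'_L)$ and
\[
\iota(\omega)=(\theta_L,-v_L,y_L,\ldots,y_1,y'_L,\ldots,y'_0).
\]
Step 2, started at $(\theta_k,-v_k)$ with the datum $y_k$, has simulation point $b_k$ and midpoint $m_k$, and ends at $(\theta_{k-1},-v_{k-1})$. Hence $\iota$ is an involution. It exchanges the lists $(c_0,\ldots,c_L)$ and $(b_{L+1},\ldots,b_1)$, so it preserves the set on which the algorithm does not stop. For fixed data, $(\theta_0,v_0)\mapsto(\theta_L,v_L)$ is a composition of shears. Thus $\iota$ preserves the product of Lebesgue measure and $\mu^{\otimes(2L+1)}$.

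On the set where the algorithm does not stop, the density $F$ of $\omega$ in equilibrium satisfies
\begin{align*}
F(\omega)&=\pi(\theta_0)\varphi(v_0)\prod_{k=1}^L\frac{q_{c_k}(y_k)}{Z(c_k)}\prod_{k=0}^L\frac{q_{b_{k+1}}(y'_k)}{Z(b_{k+1})},\\
F(\iota\omega)&=\pi(\theta_L)\varphi(v_L)\prod_{k=1}^L\frac{q_{b_k}(y_k)}{Z(b_k)}\prod_{k=0}^L\frac{q_{c_k}(y'_k)}{Z(c_k)},
\end{align*}
where $\varphi$ is the standard normal density. Counting the constants inside $\pi$, both lines have the denominator $\prod_{k=0}^LZ(c_k)Z(b_{k+1})$. So $e^W=F(\iota\omega)/F(\omega)$. Accepted moves have density $\min\{F,F\circ\iota\}$, which is invariant under $\iota$, and this is detailed balance. The substitution $\omega\mapsto\iota\omega$ also gives (\ref{change}).
\end{proof}

\subsection{Exponential families}

\begin{definition}
A model is \emph{canonical} if $y\in\R^d$, $\Theta=\R^d$, $q_\theta(y)=e^{\theta\cdot y}$, $x=0$ and the prior is flat. Then $\pi\propto e^{-U}$ with $U=\log Z$, and $p_\theta$ has mean $\nabla U(\theta)$ and covariance $\nabla^2U(\theta)$. For canonical models we take $G(\theta,y)=y$.
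\end{definition}

Every exponential family $q_\theta(y)=e^{\theta\cdot S(y)}$ on $\Theta=\R^d$, with a flat or Gaussian prior, has a canonical form. First replace each draw $y$ by $S(y)-S(x)$. Next, convolving $\mu$ with $\Nor(-h,\Gamma)$ multiplies $1/Z$ by $\exp(h\cdot\theta-\theta^\top\Gamma\theta/2)$. So a Gaussian factor of this form is absorbed by adding an independent $\Nor(\Gamma\theta-h,\Gamma)$ vector to each draw at $\theta$. No extra simulation is needed.

In a canonical model, put $\eta=\eps^2/2$ and $y_0=y_{L+1}=0$. Then
\begin{equation}\label{points}
c_k=\theta_k+\eta y_k,\qquad b_{k+1}=\theta_k+\eta y_{k+1},\qquad k=0,\ldots,L.
\end{equation}
Also $(b_k-c_k)\cdot y_k=\eta|y_k|^2-\eps v_{k-1}\cdot y_k=(|v_k|^2-|v_{k-1}|^2)/2$. The first product in (\ref{ratio}) therefore cancels the kinetic energy exactly, and
\begin{equation}\label{W}
W=\sum_{k=0}^L(c_k-b_{k+1})\cdot y'_k=\eta\sum_{k=0}^L(y_k-y_{k+1})\cdot y'_k.
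\end{equation}

\begin{remark}
The cancellation explains the gain. The noise in $y_k$ steers the trajectory and does not enter $W$ at first order in $\eps$. Only the short distances $c_k-b_{k+1}$, of order $\eps^2\sqrt d$, have to be bridged in the manner of the exchange algorithm. Informally, simulating ahead also adds a friction $\eta\nabla^2U\,v$ that balances the noise in the force. In the stochastic-gradient HMC of Chen et al.\ (2014), such a friction has to be supplied by the user.
\end{remark}

\section{The sampler and its cost}\label{sampler}

For a $\pi$-reversible kernel $P$, write
\[
\Dir_P(f)=\frac12\int\pi(d\theta)P(\theta,d\theta')\{f(\theta)-f(\theta')\}^2,\qquad \Gap(P)=\inf_f\frac{\Dir_P(f)}{\Var_\pi f}.
\]

\begin{definition}
If $P$ uses on average $N$ simulations per iteration in equilibrium, its \emph{cost} is $\Cost(P)=N/\Gap(P)$.
\end{definition}

The asymptotic variance of ergodic averages of any $f\in L^2(\pi)$ is at most $2\Var_\pi f/\Gap(P)$. So $2\Cost(P)$ bounds the number of simulations per effective sample, for all $f$ at once.

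We consider canonical models such that
\begin{equation}\label{hessian}
\alpha I\preceq\nabla^2U(\theta)\preceq\beta I\quad\text{for all }\theta\in\R^d,\qquad\kappa=\beta/\alpha,
\end{equation}
with $\alpha>0$. For $s>0$ and $h\in\R^d$, let
\[
\pi_{s,h}(\theta)\propto\pi(\theta)\exp(h\cdot\theta-s|\theta|^2/2).
\]
This is the conditional law of $\theta\sim\pi$ given an observation $h\sim\Nor(s\theta,sI)$. It is again canonical, its simulations being $y+\Nor(s\theta-h,sI)$ with $y\sim p_\theta$. We call $h$ an \emph{anchor}. The device is that of the proximal sampler (Lee et al., 2021), used here with a random strength. For a large absolute constant $a$, put
\[
\ell=\log(ed),\qquad s_0=a\beta\ell,\qquad s_1=(1+ad^2)s_0,\qquad L=\lceil a\,d^{1/3}\ell^{5/3}\rceil.
\]

\begin{algorithm}[Anchored exchange HMC]\label{anchored}
From $\theta$, make one of the following moves, each with probability $1/2$.
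\begin{enumerate}
\item Draw $\log s$ uniformly from $[\log s_0,\log s_1]$ and $h\sim\Nor(s\theta,sI)$. Apply Algorithm \ref{ehmc} to $\pi_{s,h}$, with $L$ steps of size $\eps=1/(L\sqrt s)$.
\item Draw $h\sim\Nor(s_0\theta,s_0I)$. Apply one exchange step to $\pi_{s_0,h}$: propose $\theta'\sim\Nor(\theta,I/(32s_0d))$, simulate $y$ at $\theta'$ in the anchored model, and accept with probability $\min\{1,e^{(\theta-\theta')\cdot y}\}$.
\end{enumerate}
\end{algorithm}

Each move draws $h$ given $\theta$ and then applies a kernel that is reversible for the law of $\theta$ given $h$. So the resulting kernel $P$ is $\pi$-reversible, whether or not (\ref{hessian}) holds.

\begin{theorem}\label{main}
There is an absolute constant $a$ such that, under (\ref{hessian}), Algorithm \ref{anchored} satisfies
\[
\Gap(P)\ge\frac{c}{\kappa\log^3(ed)},\qquad\Cost(P)\le C\kappa\,d^{1/3}\log^5(ed).
\]
\end{theorem}

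\begin{remark}
No assumption is made on higher derivatives of $U$ or on independence within a data set, and the data may be discrete. The algorithm does not use $\alpha$. The lazy chain $(I+P)/2$ reduces the $\chi^2$ divergence from $\pi$ by a factor $\delta$ in $O(\kappa\ell^3\log(1/\delta))$ iterations.
\end{remark}

The proof uses three known facts.

\smallskip\noindent{\bf (F1)} Suppose that $\nabla^2U\succeq\alpha I$. Then $\Cov_\pi(\theta)\preceq I/\alpha$, and $\pi\{\phi-\pi(\phi)>r\}\le e^{-\alpha r^2/2}$ for $1$-Lipschitz $\phi$. The open $r$-neighbourhood of a set $A$ has measure at least $\Phi(\Phi^{-1}(\pi(A))+r\sqrt\alpha)$, where $\Phi$ is the normal distribution function (Bakry et al., 2014).

\smallskip\noindent{\bf (F2)} If $P$ is $\pi$-reversible and $\Dir_P(1_A)\ge\zeta\,\pi(A)$ whenever $\pi(A)\le1/2$, then $\Gap(P)\ge\zeta^2/8$ (Lawler and Sokal, 1988).

\smallskip\noindent{\bf (F3)} Let $H_s=s\theta+B_s$, with $\theta\sim\pi$ and $B$ an independent Brownian motion. The law of $\theta$ given $(H_r)_{r\le s}$ is $\pi_{s,H_s}$. For bounded $f$, the function $V(s)=\E\Var(f(\theta)\mid H_s)$ satisfies
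\begin{equation}\label{local}
-V'(s)=\E\,|\Cov(f(\theta),\theta\mid H_s)|^2.
\end{equation}
This is the basic identity of stochastic localisation (Eldan, 2013; El Alaoui and Montanari, 2022).

\smallskip
Chen and Eldan (2022) use (F3) to bound spectral gaps through covariances. We use it in a similar spirit. It reduces Theorem \ref{main} to the effect of one trajectory on \emph{linear} functions, and avoids any coupling of simulated data sets.

\section{Analysis of one trajectory}\label{trajectory}

In this section the model is canonical, $\theta_0\sim\pi$ and $g=\nabla U$.

\subsection{Acceptance probability}

\begin{lemma}\label{accept}
Let $I\preceq\nabla^2U\preceq2I$, $L\eps\le1$ and $t\ge1$. Put $D=d+t$ and suppose that $\sigma:=(L\eps^4Dt)^{1/2}\le1$. With probability at least $1-Ce^{-t}$,
\[
W\ge-C\sigma\qquad\text{and}\qquad\sum_{k=1}^L|y_k|^2\le CLD.
\]
\end{lemma}

\begin{proof}
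Let $\xi_k=y_k-g(c_k)$ and $\xi'_k=y'_k-g(b_{k+1})$. Given everything drawn before it, each such vector $\xi$, simulated at a point $\theta$, satisfies
\begin{equation}\label{subg}
\E e^{w\cdot\xi}=\exp\{U(\theta+w)-U(\theta)-w\cdot g(\theta)\}\le e^{|w|^2},\qquad w\in\R^d.
\end{equation}

\emph{Step 1: sizes.} Averaging (\ref{subg}) over $w\sim\Nor(0,I/4)$ gives $\E e^{|\xi|^2/8}\le2^{d/2}$. By Markov's inequality, $\sum_k|\xi_k|^2\le8LD$ with probability at least $1-e^{-t}$.

Let $\bar g=\pi(|g|)$. Integration by parts gives $\bar g^2\le\pi(|g|^2)=\pi(\operatorname{tr}\nabla^2U)\le2d$. Since $|g|$ is $2$-Lipschitz, (F1) gives
\begin{equation}\label{conc}
\pi\{|g|-\bar g>r\}\le e^{-r^2/8},\qquad\pi\{\bar g-|g|>r\}\le e^{-r^2/8}.
\end{equation}
Thus, outside an event of probability $Ce^{-t}$, we also have $|g(\theta_0)|\le\bar g+\sqrt{8t}$ and $|v_0|\le C\sqrt D$.

Put $r_k=|v_k|+|g(\theta_k)|$. Then $|g(c_k)|\le2r_{k-1}$ and $r_k\le(1+C\eps)r_{k-1}+C\eps|\xi_k|$. As $L\eps\le1$ and $\eps\sum_k|\xi_k|\le\sqrt{8D}$, we obtain, on an event $E_0$ of probability at least $1-Ce^{-t}$,
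\[
\max_k\{|g(\theta_k)|+|g(c_k)|\}\le C\sqrt D,\qquad\sum_k|y_k|^2\le CLD.
\]

\emph{Step 2: telescoping.} Summation by parts in (\ref{W}) gives
\[
W=\eta\sum_{k=0}^L(y_k-y_{k+1})\cdot\xi'_k+\eta\sum_{k=1}^Ly_k\cdot\{g(b_{k+1})-g(b_k)\}.
\]
Write $g_k=g(c_k)$. By (\ref{points}), $|g(b_{k+1})-g_k|\le2\eta(|y_k|+|y_{k+1}|)$. So replacing $g(b_{k+1})-g(b_k)$ by $g_k-g_{k-1}$ changes $W$ by at most $8\eta^2\sum_k|y_k|^2$. Furthermore,
\[
y_k\cdot(g_k-g_{k-1})\ge\xi_k\cdot(g_k-g_{k-1})+\tfrac12(|g_k|^2-|g_{k-1}|^2),
\]
and $|g_L|^2\ge|g(\theta_L)|^2-4\eta|y_L||g(\theta_L)|$. With $\psi=\eta(|g|^2-\bar g^2)/2$, it follows that on $E_0$
\[
W\ge M+\psi(\theta_L)-\psi(\theta_0)-C\eta^2LD,
\]
where
\[
M=\eta\sum_{k=1}^L(g_k-g_{k-1})\cdot\xi_k+\eta\sum_{k=0}^L(y_k-y_{k+1})\cdot\xi'_k.
\]
The coefficient of each noise vector in $M$ is known before that vector is drawn. On $E_0$, the squared norms of the coefficients sum to at most $Q=C\eta^2LD$. The exponential supermartingale given by (\ref{subg}) yields $\Prob(E_0,\,M<-2\sqrt{Qt})\le e^{-t}$.

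Now $\sqrt{Qt}\le C\sigma$ and $Q\le C\sigma$, while $\psi(\theta_0)\le C\eta\sqrt{tD}\le C\sigma$ on $E_0$. Hence, on an event $E_1\subset E_0$ of probability at least $1-Ce^{-t}$,
\begin{equation}\label{almost}
W\ge-C\sigma+\psi(\theta_L).
\end{equation}

\emph{Step 3: the endpoint.} The law of $\theta_L$ is unknown, so we use (\ref{change}). Let $\Delta=(\bar g-|g|)_+$. Then
\[
\psi\ge-\eta\bar g\Delta\ge-\sigma\Delta/\sqrt t\ge-\Delta.
\]
In particular, $1\le Ce^{W}e^{\Delta(\theta_L)}$ on $E_1$. By (\ref{change}),
\[
\Prob\{E_1,\ \Delta(\theta_L)>6\sqrt t\}\le C\,\pi\big(e^{\Delta}1_{\{\Delta>6\sqrt t\}}\big)\le Ce^{-t}\,\pi\big(e^{\Delta^2/16}\big)\le Ce^{-t}.
\]
Here we used $\Delta\le8+\Delta^2/32$ and (\ref{conc}). On the rest of $E_1$ we have $\psi(\theta_L)\ge-6\sigma$, and (\ref{almost}) completes the proof.
\end{proof}

\subsection{Linear functions}

\begin{lemma}\label{linear}
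Let $I\preceq\nabla^2U\preceq(1+\gamma)I$ with $\gamma\le1$. Let $K$ be the kernel of Algorithm \ref{ehmc} with $L\ge2$ and $\eps=1/L$. Put $t=3\log L$ and suppose that $\sigma=\{(d+t)t/L^3\}^{1/2}\le1$. Then, for all bounded $f$,
\[
|\Cov_\pi(f,\theta)|^2\le C\,\Dir_K(f)+C\tau\Var_\pi f,\qquad\tau=\gamma^2t+L^{-1}+\sigma^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $\delta$ and let $\bar\theta$ be the mean of $\pi$. Put
\[
u(\theta)=\delta\cdot(\theta-\bar\theta),\qquad n(\theta)=\delta\cdot g(\theta)-u(\theta).
\]
The function $n$ is $\gamma$-Lipschitz and $\pi(n)=0$. Since $\delta\cdot y_k=u(c_k)+n(c_k)+\delta\cdot\xi_k$, the vector $z_k=(u(\theta_k),\delta\cdot v_k)^\top$ obeys
\begin{equation}\label{recursion}
z_k=\mathsf Bz_{k-1}-\binom{\eta}{\eps}\{n(c_k)+\delta\cdot\xi_k\},\qquad
\mathsf B=\begin{pmatrix}1-\eta&\eps-\eps\eta\\-\eps&1-\eps^2\end{pmatrix}.
\end{equation}
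The matrix $\mathsf B$ is within $C\eps^2$ of a rotation through the angle $\eps$. So $\|\mathsf B^k\|\le C$ for $k\eps\le1$, and $\mathsf B^L$ is within $C\eps$ of a rotation through the angle $1$. Consequently,
\[
u(\theta_L)=\cos(1)\,u(\theta_0)+\sin(1)\,\delta\cdot v_0+X_1+X_2,\qquad X_2=\sum_{k=1}^L\lambda_kn(c_k).
\]
Here the $\lambda_k$ are deterministic with $|\lambda_k|\le C\eps$. The term $X_1$ is the martingale $\sum_k\lambda_k\,\delta\cdot\xi_k$ plus a quantity bounded by $C\eps|z_0|$. Thus $\E X_1^2\le C\eps$.

To bound $X_2$, apply Lemma \ref{accept} and (\ref{change}) to the algorithm with $k\le L$ steps. For every set $A$, this gives $\Prob(\theta_k\in A)\le C\pi(A)+Ce^{-t}$. By (F1), $\Prob\{|n(\theta_k)|>\gamma\sqrt{2t}\}\le Ce^{-t}$.

Let $E$ be the event that the trajectory is accepted, that $\sum_k|y_k|^2\le CL(d+t)$, and that $|n(\theta_k)|\le\gamma\sqrt{2t}$ for all $k$. Then
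\[
\Prob(E^c)\le C(\sigma+Le^{-t})=C(\sigma+L^{-2}).
\]
As $|c_k-\theta_k|=\eta|y_k|$, on $E$ we have $|X_2|\le C\gamma\sqrt t+C\gamma\eta\sqrt{d+t}\le C\gamma\sqrt t$.

Let $\theta^+$ be the next state of the chain, and put $X=u(\theta^+)-\cos(1)\,u(\theta_0)-\sin(1)\,\delta\cdot v_0$. Both $\theta_0$ and $\theta^+$ have law $\pi$, so $\E X^4\le C$ by (F1). On $E$ we have $X=X_1+X_2$. Therefore
\[
\E X^2\le C(\eps+\gamma^2t)+C\,\Prob(E^c)^{1/2}\le C\tau.
\]
Since $\E(X\mid\theta_0)=(Ku-\cos(1)\,u)(\theta_0)$, we get $\|Ku-\cos(1)\,u\|_{L^2(\pi)}^2\le C\tau$. Finally,
\[
(1-\cos1)\Cov_\pi(f,u)=\Cov_\pi(f,u-Ku)+\Cov_\pi(f,Ku-\cos(1)\,u).
\]
By reversibility, the first term on the right is at most $\{\Dir_K(f)\Dir_K(u)\}^{1/2}$ in absolute value, and $\Dir_K(u)\le2\Var_\pi u\le2$. The second is at most $(C\tau\Var_\pi f)^{1/2}$. Taking the supremum over $\delta$ proves the lemma.
\end{proof}

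\section{The spectral gap}\label{gap}

\subsection{The exchange step}

The exchange step deals with very small sets and with very short distances. The next proof follows Andrieu et al.\ (2024) for random-walk Metropolis, together with the comparison of exchange and Metropolis kernels in Wang (2022).

\begin{lemma}\label{walk}
Let $\alpha I\preceq\nabla^2U\preceq I$. Let $R$ be the exchange kernel with proposal $\Nor(\theta,I/(16d))$, and put $r=1/(100\sqrt d)$. If $0<p=\pi(A)\le1/2$, then

(a) $\Prob(\theta\in A,\ \theta'\notin A,\ |\theta-\theta'|\le r)\le20\,\Dir_R(1_A)$ for any pair $(\theta,\theta')$ with both marginals $\pi$;

(b) $\Dir_R(1_A)\ge c\,p\min\{1,(\alpha d^{-1}\log(1/p))^{1/2}\}$.
\end{lemma}

\begin{proof}
Let $\widetilde R$ be the ideal Metropolis kernel with the same proposal, modified to reject all increments longer than $1$. Per unit of proposal density, the equilibrium flow of $R$ from $\theta$ to $\theta'$ is
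\[
\int\min\{\pi(\theta)p_{\theta'}(dy),\pi(\theta')p_\theta(dy)\}\ge\min\{\pi(\theta),\pi(\theta')\}\,(1-\|p_\theta-p_{\theta'}\|_{TV}).
\]
We have $\mathrm{KL}(p_\theta\|p_{\theta'})\le|\theta-\theta'|^2/2$. Pinsker's inequality then gives $\Dir_R\ge\Dir_{\widetilde R}/2$.

An increment $w$ has $|w|>1$ with probability at most $1/16$. If $|w|\le1$ and $w\cdot\nabla U(\theta)\le0$, then $U(\theta+w)\le U(\theta)+1/2$. So, by symmetry, $\widetilde R$ accepts from every $\theta$ with probability at least $\frac{15}{32}e^{-1/2}$.

Let $|\theta-\theta'|\le r$, and suppose without loss of generality that $\pi(\theta)\ge\pi(\theta')$. The two proposals are within $1/50$ in total variation. The Metropolis ratio of any point is at least as large from $\theta'$ as from $\theta$. Hence $\widetilde R(\theta,\cdot)$ and $\widetilde R(\theta',\cdot)$ share mass at least $\frac{15}{32}e^{-1/2}-\frac1{16}-\frac1{50}>\frac15$. It follows that
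\begin{equation}\label{overlap}
\widetilde R(\theta,A^c)+\widetilde R(\theta',A)\ge1/5\qquad\text{whenever }|\theta-\theta'|\le r.
\end{equation}
Taking expectations on the event in (a) bounds its probability by $10\,\Dir_{\widetilde R}(1_A)$, which proves (a).

For (b), let $A_1=\{\theta\in A:\widetilde R(\theta,A^c)<1/10\}$ and $A_2=\{\theta\notin A:\widetilde R(\theta,A)<1/10\}$, and let $A_3$ be the rest of $\R^d$. Then $\Dir_{\widetilde R}(1_A)\ge\pi(A_3)/20$. If $\pi(A_1)<p/2$, then $\pi(A_3)\ge p/2$. Otherwise, by (\ref{overlap}), the $r$-neighbourhood of $A_1$ misses $A_2$. Then (F1) and the bound $\Phi'(\Phi^{-1}(z))\ge cz\sqrt{\log(1/z)}$, valid for $z\le1/2$, give
\[
\pi(A_3)\ge c\,p\min\{1,r\sqrt{\alpha\log(1/p)}\}.\qedhere
\]
\end{proof}

By (b), (F2) and rescaling, the ordinary exchange algorithm can be tuned to have cost at most $C\kappa d$ under (\ref{hessian}).

\subsection{Proof of Theorem \ref{main}}

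It suffices to consider bounded $f$. Until $a$ is fixed in Step 3, constants do not depend on it unless they carry the subscript $a$.

\emph{Step 1: the weakest anchor.} By (F1), $\Cov(\theta\mid H_s)\preceq I/(\alpha+s)$. So (\ref{local}) and the Cauchy-Schwarz inequality give $-V'(s)\le V(s)/(\alpha+s)$, whence
\begin{equation}\label{outer}
V(s_0)\ge\frac{\alpha}{\alpha+s_0}\Var_\pi f\ge\frac{c_a}{\kappa\ell}\Var_\pi f.
\end{equation}

Fix $h$ and let $\nu=\pi_{s_0,h}$. Let $R_h$ be the exchange kernel in Move 2 of Algorithm \ref{anchored}. Let $J_h$ be Move 1, but with its anchor drawn from $\Nor(h+(s-s_0)\theta,(s-s_0)I)$. The kernel $P_h=(R_h+J_h)/2$ is $\nu$-reversible. Drawing $h\sim\Nor(s_0\theta,s_0I)$ and then applying $P_h$ gives $P$. Therefore
\begin{equation}\label{average}
\Dir_P(f)=\E\,\Dir_{P_{H_{s_0}}}(f)\ge V(s_0)\inf_h\Gap(P_h).
\end{equation}
We shall show that, for every $h$,
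\begin{equation}\label{cond}
\Dir_{P_h}(1_A)\ge c_a\,p/\ell\qquad\text{whenever }p=\nu(A)\le1/2.
\end{equation}
Then $\Gap(P_h)\ge c_a/\ell^2$ by (F2). Together with (\ref{outer}) and (\ref{average}), this gives the bound on $\Gap(P)$. The bound on the cost follows because an iteration uses at most $2L+1$ simulations.

\emph{Step 2: small sets.} The Hessian of $-\log\nu$ lies between $s_0I$ and $2s_0I$. After multiplying $\theta$ by $\sqrt{2s_0}$, Lemma \ref{walk} applies to $R_h$ with $\alpha=1/2$. In the original units, its radius is $r=1/(100\sqrt{2s_0d})$. If $p<e^{-d}$, part (b) gives $\Dir_{R_h}(1_A)\ge cp$, and (\ref{cond}) holds.

\emph{Step 3: intermediate scales.} Now let $p\ge e^{-d}$. Condition on $H_{s_0}=h$ and put
\[
V_h(s)=\E\{\Var(1_A\mid H_s)\mid H_{s_0}=h\},\qquad s\ge s_0.
\]
Then $V_h(s_0)=p(1-p)\ge p/2$, and (\ref{local}) holds for $V_h$ by (F3) applied to $\nu$.

After multiplying $\theta$ by $\sqrt s$, Lemma \ref{linear} applies to $\pi_{s,H_s}$ with $\gamma=\beta/s_0=1/(a\ell)$. If $K_s$ denotes the trajectory kernel for this target, the lemma gives
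\[
s\,|\Cov(1_A,\theta\mid H_s)|^2\le C\,\Dir_{K_s}(1_A)+C\tau\Var(1_A\mid H_s).
\]
Take expectations and integrate against $ds/s$ over $[s_0,s_1]$. With $\Lambda=\log(s_1/s_0)$, and since $V_h$ is decreasing,
\[
V_h(s_0)-V_h(s_1)\le C\Lambda\,\Dir_{J_h}(1_A)+C\Lambda\tau\,V_h(s_0).
\]
Both $t=3\log L$ and $\Lambda$ are at most $C\ell\log a$. As $\ell\le d$, we also have $\sigma\le Ca^{-3/2}\ell^{-2}\log a$. Hence $\sigma\le1$ for large $a$, as the lemma requires, and $\Lambda\tau\le Ca^{-3/4}(\log a)^2$. For large $a$, it follows that
\begin{equation}\label{middle}
\tfrac38\,p\le V_h(s_1)+C\Lambda\,\Dir_{J_h}(1_A).
\end{equation}

\emph{Step 4: the finest scale.} Let $\theta'$ be a conditionally independent copy of $\theta$ given $H_{s_1}$. Both have law $\nu$, and $V_h(s_1)=\Prob(\theta\in A,\theta'\notin A)$. Put $z=(H_{s_1}-h)/(s_1-s_0)$. Each of $\theta-z$ and $\theta'-z$ has law $\Nor(0,I/(ad^2s_0))$. So, for large $a$,
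\[
\Prob(|\theta-\theta'|>r)\le2\,\Prob(\chi^2_d>ad/80000)\le e^{-d}/8\le p/8.
\]
By Lemma \ref{walk}(a), $V_h(s_1)\le20\,\Dir_{R_h}(1_A)+p/8$. Inserting this in (\ref{middle}) gives
\[
p/4\le20\,\Dir_{R_h}(1_A)+C\Lambda\,\Dir_{J_h}(1_A).
\]
Since $\Lambda\le C_a\ell$, this proves (\ref{cond}) and the theorem. \qed

\section{Lower bounds}\label{limits}

\subsection{Algorithms that propose before simulating}

\begin{definition}
A \emph{proposal-first} algorithm draws $\theta'$ from a density $Q(\theta,\cdot)$. It then makes an almost surely finite number of simulations, at adaptively chosen parameter values, and accepts or rejects $\theta'$. It has access to $\mu$ only through these simulations. It is \emph{exact for $\mu$} if its acceptance probability $\rho_\mu$ satisfies
\[
\pi(\theta)Q(\theta,\theta')\rho_\mu(\theta,\theta')=\pi(\theta')Q(\theta',\theta)\rho_\mu(\theta',\theta)\qquad\text{for all }\theta,\theta'.
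\]
\end{definition}

The class contains the exchange algorithm, its bridged form with exact draws at the intermediate values, and the averaged form of Andrieu et al.\ (2018). These are exact for every $\mu$.

\begin{theorem}\label{lower}
Suppose that a proposal-first algorithm is exact for the canonical models $\mu_z=\Nor(z,I)$, $|z|<1$. On the model $\mu_0$, for which $\kappa=1$, its cost is at least $d/2$.
\end{theorem}

The proposal may be tailored to $\mu_0$. It may use the exact gradient for that model, or be its posterior.

\begin{proof}
Under $\mu_z$, we have $p_\theta=\Nor(\theta+z,I)$ and $\pi_z=\Nor(-z,I)$. Write $\rho_z$ for the acceptance probability. Let $N(\theta,\theta')$ be the expected number of simulations under $\mu_0$ when $\theta'$ is proposed from $\theta$. We may assume that its equilibrium mean $N$ is finite.

Fix a pair $(\theta,\theta')$ with positive flow $j(\theta,\theta')=\pi_0(\theta)Q(\theta,\theta')\rho_0(\theta,\theta')$, for which $N(\theta,\theta')$ and $N(\theta',\theta)$ are finite. By the chain rule, the Kullback-Leibler divergence of the decision procedure under $\mu_0$ from that under $\mu_z$ is $N(\theta,\theta')|z|^2/2$. This bounds the divergence between the two Bernoulli decisions, which is at least $(\rho_z-\rho_0)^2/(2\max\{\rho_z,\rho_0\})$. Hence
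\[
\limsup_{z\to0}\frac{|\log\rho_z(\theta,\theta')-\log\rho_0(\theta,\theta')|}{|z|}\le\left\{\frac{N(\theta,\theta')}{\rho_0(\theta,\theta')}\right\}^{1/2},
\]
and likewise for the reverse move. On the other hand, exactness forces
\[
\log\frac{\rho_z(\theta,\theta')}{\rho_z(\theta',\theta)}-\log\frac{\rho_0(\theta,\theta')}{\rho_0(\theta',\theta)}=z\cdot(\theta-\theta').
\]
Letting $z\to0$ in the direction $\theta-\theta'$, we obtain
\[
|\theta-\theta'|^2\le\frac{2N(\theta,\theta')}{\rho_0(\theta,\theta')}+\frac{2N(\theta',\theta)}{\rho_0(\theta',\theta)}.
\]
Multiply by $j(\theta,\theta')=j(\theta',\theta)$ and integrate. This gives $\iint j\,|\theta-\theta'|^2\le4N$. The Dirichlet forms of the $d$ coordinate functions therefore sum to at most $2N$. Each coordinate has variance one, so the gap is at most $2N/d$.
\end{proof}

Algorithm \ref{ehmc} escapes this bound because its proposal $\theta_L$ depends on the same simulations that enter its acceptance ratio.

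\subsection{The exponent $1/3$}

No other tuning of the trajectories improves the exponent in Theorem \ref{main}.

\begin{proposition}\label{sharp}
Let $\mu=\Nor(0,I)$ and $d\ge2$. Any state-independent mixture of kernels of Algorithm \ref{ehmc}, over $L$, $\eps$ and the anchor strength, has cost at least $c\,d^{1/3}$.
\end{proposition}

\begin{proof}
Let $f$ be the first coordinate. We show that a single unanchored kernel $K$ satisfies
\begin{equation}\label{single}
\Dir_K(f)\le C\min\{1,L^{3/2}d^{-1/2}\}\le CLd^{-1/3}.
\end{equation}
An anchored model is an affine image of this one, which divides $\Dir_K(f)$ by $1+s$. The proposition then follows by averaging.

Let $\Xi=\sum_{k=0}^L|c_k-b_{k+1}|^2$. Let $\chi\ge0$ be a function of $(\theta_0,v_0,y_1,\ldots,y_L)$ that is invariant under $\iota$. Given these variables, $W$ is normal with variance $\Xi$, so the conditional means satisfy $\E e^{W/2}=e^{-\Xi/8}(\E e^W)^{1/2}$. The Cauchy-Schwarz inequality and the invariance of $\chi$ and $\Xi$ give
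\[
\E(\chi\min\{1,e^W\})\le\E(\chi e^{W/2})\le\{\E(\chi e^{-\Xi/8})\,\E(\chi e^{-\Xi/8}e^W)\}^{1/2}=\E(\chi e^{-\Xi/8}).
\]
The coordinates of the trajectory are independent. Also $\Xi\ge\eta^2\sum_{k=1}^L|y_k-y_{k-1}|^2$, and each $y_k$ is normal with covariance $I$ given the past. So each coordinate contributes to $\E e^{-\Xi/8}$ a factor of at most $\lambda=(1+\eta^2/4)^{-L/2}$. With $T=L\eps$,
\[
\lambda^{d/2}\le(1+Ld\eta^2/8)^{-1/2}\le CT^{-2}L^{3/2}d^{-1/2}.
\]
If $T\le1$, take $\chi=\{f(\theta_L)-f(\theta_0)\}^2$. By (\ref{recursion}) with $n=0$, the first coordinates of the $v_k$ have bounded second moments, so $\E\chi\le CT^2$. Then $\Dir_K(f)\le CT^2\lambda^{d-1}$. If $T>1$, take $\chi=1$. The acceptance rate is at most $\lambda^d$, and the Cauchy-Schwarz inequality gives $\Dir_K(f)\le C\lambda^{d/2}$. As $\Dir_K(f)\le2$ always, (\ref{single}) holds in both cases.
\end{proof}

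\section{Concluding remarks}\label{conclusions}

An exact Hamiltonian sampler was obtained from the same two ingredients as the exchange algorithm, namely an unnormalised likelihood and a simulator. For well-conditioned exponential families, it lowers the number of simulations per relaxation time from order $d$ to order $d^{1/3}$, up to logarithms. We have not optimised the constants or the logarithms, and we report no numerical experiments.

The two upper-level results differ in scope. Theorem \ref{exact} holds for every model (\ref{model}) with an exact simulator, including COM-Poisson regression with the rejection sampler of Benson and Friel (2021). It does not remove the further ratios of constants that appear inside the Sarmanov factor of Piancastelli et al.\ (2021). Theorem \ref{main} needs the global bounds (\ref{hessian}). These hold, for some $\kappa$, whenever the sufficient statistic is bounded and the prior is Gaussian, as for Ising, Potts and exponential random graph models and for truncated COM-Poisson regression. They fail for the untruncated COM-Poisson family, whose Fisher information is unbounded.

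Theorem \ref{lower} does not cover chains that carry auxiliary variables between iterations, and Proposition \ref{sharp} concerns Algorithm \ref{ehmc} only. Whether some other exact algorithm can go below $d^{1/3}$ remains open.

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Alquier, P., N. Friel, R. Everitt and A. Boland (2016). Noisy Monte Carlo: convergence of Markov chains with approximate transition kernels. \emph{Statistics and Computing} 26.
\item Andrieu, C., A. Doucet, S. Y{\i}ld{\i}r{\i}m and N. Chopin (2018). On the utility of Metropolis-Hastings with asymmetric acceptance ratio. arXiv:1803.09527.
\item Andrieu, C., A. Lee, S. Power and A. Q. Wang (2024). Explicit convergence bounds for Metropolis Markov chains. \emph{Annals of Applied Probability} 34.
\item Bakry, D., I. Gentil and M. Ledoux (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.
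\item Benson, A. and N. Friel (2021). Bayesian inference, model selection and likelihood estimation using fast rejection sampling: the Conway-Maxwell-Poisson distribution. \emph{Bayesian Analysis} 16.
\item Chen, F., S. Chewi, C. Daskalakis and A. Rakhlin (2026). High-accuracy log-concave sampling with stochastic queries. arXiv:2602.14342.
\item Chen, T., E. Fox and C. Guestrin (2014). Stochastic gradient Hamiltonian Monte Carlo. \emph{Proceedings of ICML}.
\item Chen, Y. and R. Eldan (2022). Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{Proceedings of FOCS}.
\item Duane, S., A. D. Kennedy, B. J. Pendleton and D. Roweth (1987). Hybrid Monte Carlo. \emph{Physics Letters B} 195.
\item El Alaoui, A. and A. Montanari (2022). An information-theoretic view of stochastic localization. \emph{IEEE Transactions on Information Theory} 68.
\item Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geometric and Functional Analysis} 23.
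\item Haran, M., B. Kang and J. Park (2026). Algorithms for models with intractable normalizing functions. arXiv:2603.17460.
\item Lawler, G. F. and A. D. Sokal (1988). Bounds on the $L^2$ spectrum for Markov chains and Markov processes. \emph{Transactions of the American Mathematical Society} 309.
\item Lee, Y. T., R. Shen and K. Tian (2021). Structured logconcave sampling with a restricted Gaussian oracle. \emph{Proceedings of COLT}.
\item M{\o}ller, J., A. N. Pettitt, R. Reeves and K. K. Berthelsen (2006). An efficient Markov chain Monte Carlo method for distributions with intractable normalising constants. \emph{Biometrika} 93.
\item Murray, I., Z. Ghahramani and D. J. C. MacKay (2006). MCMC for doubly-intractable distributions. \emph{Proceedings of UAI}.
\item OpenAI (2026). Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, github.com/openai/math.
\item Piancastelli, L. S. C., N. Friel, W. Barreto-Souza and H. Ombao (2021). Multivariate Conway-Maxwell-Poisson distribution: Sarmanov method and doubly-intractable Bayesian inference. arXiv:2107.07561.
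\item Qin, Q. (2026). A spectral gap for Metropolis-adjusted Langevin algorithm with a uniformly randomized step size. arXiv:2609.05847.
\item Stoehr, J., A. Benson and N. Friel (2019). Noisy Hamiltonian Monte Carlo for doubly intractable distributions. \emph{Journal of Computational and Graphical Statistics} 28.
\item Tierney, L. (1998). A note on Metropolis-Hastings kernels for general state spaces. \emph{Annals of Applied Probability} 8.
\item Wang, G. (2022). On the theoretical properties of the exchange algorithm. \emph{Bernoulli} 28.
\item Yuan, W. and G. Wang (2024). Markov chain Monte Carlo without evaluating the target: an auxiliary variable approach. arXiv:2406.05242.
\end{list}

\end{document}
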